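\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fitt}{Fitt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Finite direct summands of polynomial rings\\and operators of negative degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mallory's theorem that a standard graded $\CC$-algebra with an isolated singularity can be a finite graded direct summand of a polynomial ring only if its $\Proj$ is a projective space. The proof combines one application of Kodaira-type vanishing with an argument about an element of least degree. It uses neither rational curves nor reduction to positive characteristic. Lazarsfeld's theorem on smooth images of $\PP^n$, on which the original proof rests, comes out as a corollary.
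\end{abstract}

\section{Introduction}

A graded subring $R$ of a polynomial ring $S$ is a finite graded direct summand if $S$ is a finitely generated $R$-module and the inclusion has an $R$-linear left inverse. The basic examples are Veronese subrings and, more generally, rings of invariants of finite groups. Over $\CC$, direct summands of polynomial rings are Cohen--Macaulay \cite{HR} and have rational singularities \cite{Boutot}. Many other rings share these properties, however, such as the cones over smooth quadrics of any positive dimension.

Mallory found a much stronger restriction \cite[Theorems~1.1 and~3.1]{Mallory}. In Section~\ref{finsum} we give a new proof of it. As in his paper, no splitting has to be assumed.

\begin{thm}
\label{main}
Let $R$ be an $\NN$-graded $\CC$-algebra, finitely generated in degree $1$, with an isolated singularity. Suppose that $R$ has a module-finite graded inclusion into a polynomial ring, as it does if it is a finite graded direct summand of one. Then $\Proj R\cong\PP^n$, where $n=\dim R-1$.
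\end{thm}

Two routes to this theorem are known. Mallory deduces it from Lazarsfeld's theorem that a smooth image of $\PP^n$ is a projective space \cite[Theorem~4.1]{Laz84}. The two statements are equivalent, and the work lies in Mori's analysis of families of minimal rational curves \cite{Mori}, which Lazarsfeld's proof uses.

The second route is through the recent proofs by Xu \cite{Xu} and Liu \cite{Liu} of Gurjar's conjecture that normal finite images of smooth varieties have quotient singularities. Xu uses Frobenius to construct a functional on an endomorphism ring, carries it to characteristic $0$ by Artin approximation and spreading out, and then studies inertia groups. Liu computes $\operatorname{Tor}$ against a big Cohen--Macaulay algebra, and reaches characteristic $0$ by ultraproducts. Our proof passes through the graded case of their result, which goes back to a conjecture of \cite{GPZ} and is contained in \cite[Theorem~4.3]{Liu}:

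\begin{thm}
\label{quotient}
Let $R$ be a normal graded subring of a polynomial ring $S$ over $\CC$, with $S$ finite over $R$. Then $R=A^G$ as graded rings, for a polynomial ring $A$ and a finite group $G$ of graded automorphisms of $A$ acting freely in codimension $1$.
\end{thm}

The theorems of Xu and Liu are far more general. Our point is that the graded case needs very little. In Section~\ref{lowering} we show that a normal graded subring $A\subset S$ is a polynomial ring as soon as there are enough operators of negative degree on $S$ compatible with $A$. We then obtain such operators as traces of differential forms. The only substantial results we quote are resolution of singularities and Kawamata--Viehweg vanishing, and each is used once, in Lemma~\ref{detect}.

Several ingredients are borrowed. The ring $A$ to which we apply the criterion, the intersection of the Galois conjugates of $S$, is the one used in \cite[Lemma~3.1]{Liu}, where the construction is traced to Serre. Lemma~\ref{detect} adapts a positivity result of Lazarsfeld on branched covers \cite{Laz80}. Other precedents are noted where they arise. What we believe to be new is the criterion itself, Proposition~\ref{criterion}, and its use together with that lemma to prove that $A$ is regular.

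\section{Preliminaries}

Here we fix conventions and collect the standard facts needed later.

\subsection{Graded subrings and splittings}

All rings, automorphisms and derivations are over $\CC$. A \emph{polynomial ring} is a ring $S=\CC[y_0,\dots,y_n]$ whose variables are homogeneous of arbitrary positive degrees. It is \emph{standard graded} if these degrees are all $1$. A \emph{graded inclusion} $R\hookrightarrow S$ may rescale degrees: we require that $R_m\subset S_{em}$ for some fixed $e\geq1$. Both theorems are immediate for $n=0$, so we assume $n\geq1$.

If $A\subset S$ is a finite extension with $A$ normal, then the field trace divided by $[\Frac S:\Frac A]$ is an $A$-linear map $\sigma:S\to A$ that restricts to the identity on $A$.

\subsection{The Jacobian ideal}

Let $A$ be a graded subring of $S$ with $S$ finite over $A$, so that $A$ is a finitely generated domain of dimension $n+1$. Its \emph{Jacobian ideal} is the Fitting ideal $J=\Fitt_{n+1}(\Omega_{A/\CC})$, whose zero set is the singular locus of $\Spec A$. In particular, $J\neq0$. If $J=A$, then the homogeneous maximal ideal of $A$ is generated by $n+1$ homogeneous elements. These generate $A$ as an algebra, so $A$ is a polynomial ring.

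The following is classical \cite{Seidenberg,Hart}.

\begin{lem}
\label{jacobian}
The ideal $J$ is homogeneous, and is preserved by every automorphism and every derivation of $A$.
\end{lem}

\begin{proof}
Being intrinsically defined, $J$ is preserved by automorphisms. These include the $\CC^*$-action given by the grading, so $J$ is homogeneous. Let $\delta$ be a derivation of $A$, and let $\epsilon^2=0$. Then $1+\epsilon\delta$ is a $\CC[\epsilon]$-algebra automorphism of $A[\epsilon]$, so it preserves $\Fitt_{n+1}(\Omega_{A[\epsilon]/\CC[\epsilon]})$. This ideal is $J\oplus\epsilon J$, since Fitting ideals commute with base change. Hence $\delta(J)\subset J$.
\end{proof}

\subsection{Vanishing and traces of forms}

We use resolution of singularities \cite{Hironaka} and the Kawamata--Viehweg theorem in the following form.

\begin{thm}[{\cite[Theorem~4.3.1]{PAG}}]
\label{KV}
If $L$ is a nef and big line bundle on a smooth complex projective variety $Y$, then $H^i(Y,\omega_Y\otimes L)=0$ for all $i>0$.
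\end{thm}

If $Y$ is smooth and projective and $\pi:Y\to\PP^n$ is surjective and generically finite, there is an $\OO_{\PP^n}$-linear trace map $\Tr:\pi_*\omega_Y\to\omega_{\PP^n}$. Over the open set where $\pi$ is \'etale, it sums an $n$-form over the sheets. (Outside a subset of $\PP^n$ of codimension at least $2$, this is the usual trace for a finite map of smooth varieties. It extends across that subset because $\omega_{\PP^n}$ is locally free.)

\section{Operators of negative degree}
\label{lowering}

In this section we prove a criterion for a subring to be a polynomial ring, and then construct the maps that will let us apply it.

\begin{dfn}
Let $A$ be a graded subring of a polynomial ring $S$. A \emph{lowering operator} for $A\subset S$ is a $\CC$-linear map $u:S\to S$, homogeneous of negative degree, for which there is an automorphism $g$ of $A$ with
$$u(as)=g(a)\,u(s)\qquad\text{for all }a\in A,\ s\in S.$$
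\end{dfn}

\begin{prop}
\label{criterion}
Let $A$ be a normal graded subring of a polynomial ring $S$, with $S$ finite over $A$. Suppose that every homogeneous element of $S$ killed by all lowering operators lies in $A$. Then $A$ is a polynomial ring.
\end{prop}

\begin{proof}
Suppose that the Jacobian ideal $J$ of $A$ is proper, and consider the set
$$B=\{\delta(h)\ :\ h\in J,\ \ \delta:A\to S\text{ a derivation}\}\subset S.$$
A nonzero homogeneous $h\in J$ is nonconstant, so some $\partial h/\partial y_i$ is a nonzero homogeneous element of $B$, of smaller degree than $h$. We can therefore choose a nonzero homogeneous element $b=\delta(h)$ of $B$ of least degree, and it satisfies $b\notin J$.

Let $u$ be a lowering operator, with automorphism $g$. Then $u\delta g^{-1}:A\to S$ is a derivation, and $g(h)\in J$ by Lemma~\ref{jacobian}. Hence
$$u(b)=(u\delta g^{-1})(g(h))\in B.$$
By the choice of $b$, this forces $u(b)=0$. The hypothesis now gives $b\in A$, so $b=\sigma(b)=(\sigma\delta)(h)$. But $\sigma\delta$ is a derivation of $A$, so $b\in J$ by Lemma~\ref{jacobian}. This is a contradiction.
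\end{proof}

\begin{rem}
Composing with a splitting is how differential operators are descended to summands in \cite[Proposition~3.1]{Smith}. Derivations of negative degree were used to characterize $\PP^n$ in \cite{MS,Wahl}. The choice of a least element is modeled on the proof that unipotent groups have closed orbits on affine varieties \cite{Rosenlicht}.
\end{rem}

\begin{lem}
\label{detect}
Let $S$ be a standard graded polynomial ring, and let $T\supset S$ be a graded domain, generated in degree $1$ and finite over $S$. If $t\in T_k$ is killed by every $S$-linear map $T\to S$ of degree $-1$, then $t\in S$.
\end{lem}

\begin{proof}
Let $Y$ be a projective resolution of $\Proj T$, and let $\pi:Y\to\Proj S=\PP^n$ be the induced map. It is surjective and generically finite, so $L=\pi^*\OO(1)$ is nef and big. We have $T_m\subset H^0(Y,L^m)$ for all $m$. Each $\eta\in H^0(Y,\omega_Y\otimes L^n)$ thus defines an $S$-linear map $T\to S$ of degree $-1$, by
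$$T_m\longrightarrow H^0(\PP^n,\omega_{\PP^n}(n+m))=S_{m-1},\qquad x\longmapsto\Tr(x\eta).$$
This map kills $t$ by hypothesis, and it kills $1$ because $S_{-1}=0$.

Let $p\in\PP^n$ be a general point, so that $\pi$ is \'etale along the fiber $\Gamma=\pi^{-1}(p)=\{p_1,\dots,p_d\}$. Trivializations of $\OO(1)$ and $\omega_{\PP^n}$ at $p$ pull back to trivializations of $L$ and $\omega_Y$ at each $p_j$. Evaluating the two traces at $p$ gives
\begin{equation}
\label{relations}
\sum_{j=1}^d\eta(p_j)=0\qquad\text{and}\qquad\sum_{j=1}^d t(p_j)\,\eta(p_j)=0\qquad\text{for all }\eta.
\end{equation}

The scheme $\Gamma$ is cut out by $n$ sections of $L$. The Koszul complex therefore resolves $\mathcal I_\Gamma\otimes\omega_Y\otimes L^n$ by the bundles $(\omega_Y\otimes L^{n-i})^{\oplus\binom ni}$, for $i=1,\dots,n$. Splitting it into short exact sequences and applying Theorem~\ref{KV} to the terms with $i<n$, we get
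$$h^1(\mathcal I_\Gamma\otimes\omega_Y\otimes L^n)\ \leq\ \sum_{i=1}^n\binom ni\,h^i(\omega_Y\otimes L^{n-i})\ =\ h^n(\omega_Y)\ =\ 1.$$
So the vectors $(\eta(p_1),\dots,\eta(p_d))$ fill a subspace of $\CC^d$ of codimension at most $1$. The second relation in \eqref{relations} must then be a multiple of the first, which means that $t(p_1)=\dots=t(p_d)$.

Thus the rational function $t/y_0^k$ is constant on the general fiber of $\pi$, and so is pulled back from $\PP^n$. Hence $t\in\Frac S$. Since $t$ is integral over $S$, it lies in $S$.
\end{proof}

\begin{rem}
For a finite cover $\pi:Y\to\PP^n$ with $Y$ smooth, Lazarsfeld \cite{Laz80} deduced from Kodaira vanishing that $(\pi_*\OO_Y/\OO_{\PP^n})^\vee(-1)$ is globally generated. Lemma~\ref{detect} is a generic form of this that allows singular covers. The Koszul computation is the one behind the converse to the residue theorem in \cite{GH}.
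\end{rem}

\section{Finite direct summands}
\label{finsum}

We now prove the two theorems. Proposition~\ref{criterion} is applied twice: first to find a polynomial ring that is Galois over $R$, and then to remove reflections from the group. The second application reproves Chevalley's theorem, using the divided differences from his proof \cite{Chevalley}.

\begin{proof}[Proof of Theorem~\ref{quotient}]
After adjoining a $(\deg y_i)$-th root of each $y_i$, we may assume that $S$ is standard graded. Let $E$ be the Galois closure of $\Frac S$ over $\Frac R$, with group $G$. Let $T\subset E$ be the subring generated by the conjugates $g(S)$, and set
$$A=\bigcap_{g\in G}g(S),\qquad\text{so that}\qquad R\subset A\subset S\subset T.$$

The ring $T$ is a quotient of the finite graded $R$-algebra $S\otimes_R\dots\otimes_RS$, with one factor for each $g\in G$, via $\bigotimes s_g\mapsto\prod g(s_g)$. The kernel is a prime lying over $(0)\subset R$. It is therefore a minimal prime, and so is homogeneous. Thus $T$ is a graded domain, generated in degree $1$ and finite over $S$, and $G$ preserves its grading. It follows that $A$ is a $G$-stable graded subring. It is normal because each $g(S)$ is, and $A^G=A\cap\Frac R=R$ because $R$ is normal.

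For $g\in G$ and an $S$-linear map $\lambda:T\to S$ of degree $-1$, the map $s\mapsto\lambda(g(s))$ is a lowering operator for $A\subset S$, since $g(A)=A$. If a homogeneous $b\in S$ is killed by all of these, then Lemma~\ref{detect} gives $g(b)\in S$ for every $g$, that is, $b\in A$. By Proposition~\ref{criterion}, $A$ is a polynomial ring.

Now, among all presentations $R=A^G$ with $A$ a polynomial ring and $G$ a finite group of graded automorphisms, choose one with $|G|$ least. Call $\tau\in G\setminus\{1\}$ a reflection if it fixes a divisor of $\Spec A$ pointwise. The fixed locus of $\tau$ is $\CC^*$-stable, so in that case there is a nonconstant homogeneous $\ell_\tau\in A$ dividing $a-\tau(a)$ for all $a\in A$. The reflections generate a normal subgroup $W$ of $G$. The maps
$$a\longmapsto\frac{a-\tau(a)}{\ell_\tau}$$
are $A^W$-linear of negative degree, and their common kernel is the normal ring $A^W$. By Proposition~\ref{criterion}, $A^W$ is a polynomial ring. Since $R=(A^W)^{G/W}$, minimality gives $W=1$. So $G$ acts freely in codimension $1$.
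\end{proof}

The isolated singularity and generation in degree $1$ are needed only to identify the group.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R\subset S$ be the given inclusion, with $R_1\subset S_e$. The normalization $\overline R=S\cap\Frac R$ is $\CC^*$-stable, and so is a graded subring of $S$. Write $\overline R=A^G$ as in Theorem~\ref{quotient}, and let $V=\Spec A\cong\CC^{n+1}$. The grading of $A$ gives a $\CC^*$-action on $V$, with positive weights $w_0,\dots,w_n$. Since $A$ is finite over $R=\CC[R_1]$, the only common zero of $R_1$ in $V$ is the origin.

Let $U$ be the complement of the vertex in $\Spec R$. It is smooth, so normalization does not change it. Hence $\Proj R=\Proj\overline R$, and $q:V\setminus\{0\}\to U$ is the quotient by $G$. The critical locus of $q$ is locally the zero set of a Jacobian determinant. It also has codimension at least $2$, since $q$ is \'etale wherever $G$ acts freely. So it is empty, and $q$ is a local biholomorphism. An element of $G$ that fixes a point of $V\setminus\{0\}$ is then the identity near that point, and hence everywhere. Thus $G$ acts freely on $V\setminus\{0\}$.

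We claim that if $g\in G$ and $c\in\CC^*$ satisfy $gv=c\cdot v$ for some $v\neq0$, then $g$ and $c$ agree on all of $V$. Choose $r\in R_1$ with $r(v)\neq0$. Then $r(v)=r(gv)=c^er(v)$, so $c^e=1$. Hence $c$ fixes $R$, and by Galois theory it acts on $A$ as an element of $G$. The claim follows from freeness.

Apply the claim with $g=1$, with $v$ the $i$-th coordinate vector, and with $c$ a primitive $w_i$-th root of unity. It shows that $w_i$ divides every $w_j$. So the weights are all equal, $\CC^*$ acts on $V$ through the full group of scalars, and $G$ acts linearly. Each $g\in G$ has an eigenvector, so by the claim it is a scalar. Therefore $\overline R=A^G$ is a Veronese subring of a polynomial ring in $n+1$ variables of equal degree, and $\Proj R=\Proj\overline R\cong\PP^n$.
\end{proof}

In particular, we recover the result from which Theorem~\ref{main} was first deduced.

\begin{cor}[{\cite[Theorem~4.1]{Laz84}}]
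If $f:\PP^n\to X$ is a surjective morphism onto a smooth complex projective variety of positive dimension, then $X\cong\PP^n$.
\end{cor}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of some projective embedding of $X$. Then $\Spec R$ is smooth away from the vertex. We have $f^*\OO_X(1)\cong\OO(e)$ with $e>0$, and pullback embeds $R$ in $S=\CC[y_0,\dots,y_n]$ with $R_1\subset S_e$. The forms in $R_1$ have no common zero on $\PP^n$, so $S$ is finite over $R$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{exa}
The group in Theorem~\ref{quotient} cannot always be removed. Take $R=\CC[x^2,xy,y^2]\subset S=\CC[x,y]$. Then $A=T=S$, and $G=\{\pm1\}$ contains no reflection. Here $R$ is singular and $\Proj R$ is a plane conic. By contrast, for $\CC[x^2,y^2]\subset S$ the group is generated by two reflections, and the last step of the proof of Theorem~\ref{quotient} removes it entirely.
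\end{exa}

\begin{rem}
The argument needs both the grading, which supplies an element of least degree, and characteristic $0$, which enters through traces, partial derivatives and Theorem~\ref{KV}. It does not give the local or positive-characteristic results of \cite{Xu,Liu}.
\end{rem}

\end{document}
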